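\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}
\title{One stable orbit excludes intermediate $1/f^{\gamma}$ noise in the semiclassical kicked top}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The level fluctuations of mixed systems are often described by a power spectrum $f^{-\gamma}$, with $1<\gamma<2$ measuring the classical chaos. We prove that this law cannot persist in the semiclassical limit of the kicked top. Averaged over the kick strength $k$ alone, a sum of $L$ consecutive spacings has variance at least $LN^{-\epsilon}$, where $N$ is the number of levels, $L\le N^{1-\epsilon}$ and $\epsilon>0$ is arbitrary. A power law between the shortest period and the Heisenberg time must therefore have $\gamma\ge2$. This holds throughout $0<k<\pi$ and in windows at arbitrarily large $k$. Nothing is assumed about the chaotic levels. The result extends to a deformation of any polynomial top with an elliptic periodic orbit.
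\end{abstract}

\maketitle

The spectrum of a quantum system carries a record of its classical motion. Regular motion generically leads to uncorrelated levels \cite{bt}, and chaotic motion to the rigid spectra of random matrix theory (RMT) \cite{bgs}. When the level fluctuations are read as a time series, these limits appear as $1/f^2$ and $1/f$ noise \cite{rel}. Santhanam and Bandyopadhyay \cite{sb} studied the transition between them in the kicked top and the quartic oscillator. They inferred from numerical data that $\langle S(f)\rangle\propto f^{-\gamma}$ for $f_{\min}\ll f\ll f_H$, the limits being set by the shortest periodic orbit and the Heisenberg time, and that $\gamma$ falls smoothly from 2 to 1 as chaos grows. G\'omez {\it et al.} \cite{gom} found the same in a billiard and posed the origin of the law as an open problem. The exponent is still used to measure chaos \cite{use}.

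The power spectrum is now known exactly for the circular ensembles, and it is known that the form factor alone does not determine it \cite{rok,fw}. For mixed systems the theory rests on statistical models. The Berry--Robnik hypothesis treats the regular and chaotic levels as independent Poisson and RMT sequences \cite{br}. On this basis Robnik predicted that a pure power law should disappear deep in the semiclassical regime (see Ref.~\cite{gom}). Rela\~no obtained intermediate exponents from a random matrix model of chaos-assisted tunneling \cite{rel8}. We know of no proof of either behavior for the dynamical systems of Refs.~\cite{sb,gom}. The obstacle is that their chaotic levels are not under control, and could in principle cancel the fluctuations of the regular ones.

In this paper, we exclude such a cancellation for the kicked top. We show that its complete spectrum has fluctuations of at least Poisson size, up to an arbitrarily small power of $\hbar$, and that no law with $\gamma<2$ survives as $\hbar\to0$. As in Ref.~\cite{sb}, the only ensemble is a range of kick strengths.

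A short periodic orbit is responsible. It extremizes the time average of the kick, so the levels attached to it move with $k$ at velocities that no other level can match. Level velocities have been used to study eigenfunctions by Hassell and Gomes \cite{has}, and parameter averages to study integrable quantum maps by Zelditch \cite{zel}. We also borrow the normal form for semi-excited states \cite{sj}, the addition of coboundaries from ergodic optimization \cite{jen}, the complex coupling of spectral averaging \cite{sw}, and an idea from incidence estimates for tubes with well spaced slopes \cite{gsw}.

The top has integer spin $j$ and the evolution operator \cite{hks}
\begin{equation}
U=e^{-ikA}R,\qquad A=\frac{J_z^2}{2j},\quad R=e^{-i\pi J_y/2}.
\end{equation}
Let $P=R^2$ and $P_z=e^{-i\pi J_z}$. Since $PU=UP$ and $P_zU=UPP_z$, there are three invariant subspaces: $P=-1$, and $P=1$ with $P_z=\pm1$. We work in a space $\mathcal H$ that is any one of these or any sum of them. Its dimension $N$ is of order $j$, and traces are taken over it.

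We write $\hat{\mathbf J}=\mathbf J/j=(\hat X,\hat Y,\hat Z)$. The classical map $F$ sends a point $\mathbf z=(X,Y,Z)$ of the unit sphere to
\[
(Z\cos kX+Y\sin kX,\;Y\cos kX-Z\sin kX,\;-X).
\]
The points $(\pm1,0,0)$ and $(0,0,\pm1)$ form an orbit of period four, which is elliptic when \cite{hks}
\begin{equation}
|2\cos k+k\sin k|<2. \label{stab}
\end{equation}
This holds for $0<k<\pi$, which includes both intermediate cases $k=2,3$ shown in Ref.~\cite{sb}. It also holds in a window just below every positive multiple of $\pi$. Angular brackets denote the uniform average over a fixed interval $I$ of values of $k$, however short, that contains a point satisfying (\ref{stab}).

We order the eigenphases $\vartheta_m$ of $U$, with $\vartheta_{m+N}=\vartheta_m+2\pi$. The unfolded spacings are $s_m=N(\vartheta_{m+1}-\vartheta_m)/2\pi$, and $\delta_m=\sum_{i=1}^m(s_i-1)$ has period $N$. Its power spectrum is
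\begin{equation}
S(f)=\frac1N\Big|\sum_{m=1}^N\delta_m e^{-2\pi ifm/N}\Big|^2 .
\end{equation}
Here $f_{\min}=1$ and $f_H=N$. By Parseval's identity, the variance of a sum of $L$ spacings is
\begin{align}
D(L)&=\frac1N\sum_{m=1}^N(\delta_{m+L}-\delta_m)^2\nonumber\\
&=\frac4N\sum_{f=1}^{N-1}\sin^2\!\Big(\frac{\pi fL}{N}\Big)S(f). \label{pars}
\end{align}
It grows as $L$ for Poisson levels, as $\log L$ in RMT, and as $L^{\gamma-1}$ for $f^{-\gamma}$ noise with $1<\gamma<2$.

Our first result is that, for every $0<\epsilon<1$ and all large $j$,
\begin{equation}
\langle D(L)\rangle\ge L\,N^{-\epsilon},\qquad 1\le L\le N^{1-\epsilon}, \label{main}
\end{equation}
and, for $t$ divisible by 4,
\begin{equation}
\langle|\mathrm{Tr}\,U^t|^2\rangle\ge N^{1-\epsilon},\qquad N^{\epsilon}\le t\le N. \label{ff}
\end{equation}
For comparison, the circular orthogonal ensemble gives about $2t$ when $t\ll N$.

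Our second result concerns the exponent. Suppose that, along some sequence $j\to\infty$,
\begin{equation}
\frac1C\le\frac{\langle S(f)\rangle}{A_N(N/f)^{\gamma}}\le C,\qquad f_0\le f\le\frac N{f_0}, \label{law}
\end{equation}
with fixed $\gamma$, $C$ and $f_0\ge2$, and with any amplitudes $A_N>0$. {\it Then $\gamma\ge2$.} Thus only the regular end of the range $1\le\gamma\le2$ is possible, however much of the sphere is chaotic.

Before turning to the proofs, we fix some notation. Constants may depend on $I$ and $\epsilon$ but not on $j$, and $\lesssim$ means inequality up to such a constant. We put
\[
q=j^{\epsilon/7},\qquad M=\lfloor j/q\rfloor,\qquad M_1=\lfloor j/q^2\rfloor .
\]
We multiply $U$ by $e^{ik(j+1)/4}$, which changes none of the statistics. Then $U=e^{ikV}R$ with $V=(j+1)/4-A$, and
\begin{equation}
U^4=e^{ik(j+1)}\big(e^{-ikA}e^{-ikB}\big)^2,\qquad B=\frac{J_x^2}{2j}. \label{u4}
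\end{equation}
We use the standard calculus of the operators $\mathrm{Op}(u)=(2j+1)\int u(\mathbf z)|\mathbf z\rangle\langle\mathbf z|\,d\mathbf z$, where $|\mathbf z\rangle$ are spin coherent states and $d\mathbf z$ is normalized area \cite{toe}. If $u\ge0$ then $\mathrm{Op}(u)\ge0$. For smooth functions, and with errors $O(1/j)$ in norm, $\mathrm{Op}(u)\mathrm{Op}(v)=\mathrm{Op}(uv)$, $U^\dagger\mathrm{Op}(u)U=\mathrm{Op}(u\circ F)$, and $\mathrm{Op}(u(Z))=u(\hat Z)$, and likewise for any other axis.

We first construct the regular levels. Let $\hat n=j-J_z$, $\nu=\hat n+1$ and $h=1/2j$. In terms of a boson operator $a$, we have $J_+=h^{-1/2}(1-h\hat n)^{1/2}a$. Hence $A=j/2-\hat n+h\hat n^2$, and the expansion of $B$ in $h$ starts with $(a+a^\dagger)^2/4$.

Fix an integer $K$ with $q^K\ge j^{42}$. Consider the sums $H=\sum_{0\le l<K}h^lH_l$, where $H_l$ is a Hermitian even polynomial in $a,a^\dagger$ of degree at most $2l+2$. With $h$ treated as a formal variable and $h^K=0$, they form a finite dimensional Lie algebra. It contains $A-j/2$ and the truncated expansion of $B$. Let $\mathcal G$ be its simply connected group.

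Let $\hat H$ be the matrix of $H$ in the states $n=0,\dots,2j$. It is banded, with entries $O(\nu)$. Thus $\nu^b\hat H\nu^{-b}-\hat H$ is bounded for fixed real $b$. By Gronwall's inequality, a propagator $\Omega$ generated by such matrices over a bounded time obeys
\begin{equation}
\|\nu^b\Omega\nu^{-b}\|\lesssim1. \label{wt}
\end{equation}
Call $E$ negligible if $\|E\nu^{-K-2}\|\lesssim h^K$. By (\ref{wt}), multiplication by these propagators preserves this property. The Taylor remainder of $B$ is banded with entries $O(h^K\nu^{K+1})$, so it is negligible. So is the difference between $i[\hat H,\hat G]$ and the matrix of the formal bracket $i[H,G]$. It consists of dropped terms of the same size, and of entries $O(j^2)$ at $n=2j-O(1)$.

It follows that two paths in $\mathcal G$ with the same end points give propagators with a negligible difference. Indeed, take a homotopy between them, with generator $H$ along the path parameter $s$ and $G$ along the deformation parameter $u$. Then $G=0$ at both ends, and $\partial_uH-\partial_sG=i[H,G]$. If $\partial_s\Omega=-i\hat H\Omega$, then
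\[
(\partial_s+i\hat H)(\partial_u\Omega+i\hat G\Omega)=-iE\Omega,
\]
where $E=\partial_u\hat H-\partial_s\hat G-i[\hat H,\hat G]$ is negligible. Integration in $s$ and then in $u$ proves the assertion.

We may therefore compute a normal form of $e^{-ik(A-j/2)}e^{-ikB}$ inside $\mathcal G$. At order $h^0$ it is a shear followed by a rotation, with trace $2\cos\omega=2\cos k+k\sin k$. Choose $k_0$ in the interior of $I$ such that (\ref{stab}) holds, $\omega/\pi$ is irrational, $\omega'\ne0$ and $k_0^2/\pi^2$ is not an integer. Let $I_0\subset I$ be a sufficiently small interval about $k_0$, independent of $j$. A squeezing transformation, analytic in $k$, reduces the order $h^0$ to $e^{-i\omega\hat n}$ times a phase.

If the first unreduced factor is $e^{-ih^lH_l}$, conjugation by $e^{-ih^lG_l}$ adds $G_l-e^{i\omega\hat n}G_le^{-i\omega\hat n}$ to $H_l$. This removes every monomial $a^{\dagger u}a^v$ with $u\ne v$, because $e^{i\omega(u-v)}\ne1$ on $I_0$. After $K$ steps we return to matrices and obtain
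\begin{equation}
e^{-ikA}e^{-ikB}W=We^{-ikj/2-i\varphi(\hat n)}+E. \label{nf}
\end{equation}
Here $E$ is negligible, $W=\prod_le^{-ih^l\hat G_l}$ commutes with $P_z$, and $\varphi(n)=\sum_lh^l\varphi_l(n)$. The polynomial $\varphi_l$ has degree at most $l+1$, and $\varphi_0=\omega n+\mathrm{const}$. All coefficients are real analytic in $k$. In particular, $W$ is holomorphic and bounded within a distance $1/j$ of $I_0$.

For $0\le n<M$, put $\psi_n=W|n\rangle$ and $\theta_n=k/4-\varphi(n)/2$. In a fixed complex neighborhood of $I_0$,
\begin{equation}
\theta_n'=O(n+1),\qquad \frac{\theta_m-\theta_n}{m-n}=-\frac\omega2+O(1/q). \label{vel}
\end{equation}
Each of the four vectors $(1\pm P)\psi_n/\sqrt2$ and $(1\pm P)U^{-1}\psi_n/\sqrt2$ lies in one invariant subspace. Those with $P=1$ have $P_z=(-1)^{j-n}$. So the number $d_n$ of them in $\mathcal H$ satisfies $d_n+d_{n+1}\ge2$. Let $\Psi$ have these vectors of $\mathcal H$ as columns, and let $\theta$ be the diagonal matrix of their phases. For real $k$,
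\begin{equation}
U^4\Psi-\Psi e^{4i\theta}=O(j^{-40}),\quad \Psi^\dagger\Psi=1+o(1). \label{qm}
\end{equation}
The first relation follows from (\ref{u4}) and (\ref{nf}), since $h^KM^{K+2}\le j^{-40}$. For the second, (\ref{wt}) gives $\hat Z=\pm1+O(1/q)$ on the spans of the $\psi_n$ and the $P\psi_n$, respectively. On their images under $U^{-1}$ we have $\hat Z=o(1)$, because $U\hat Z^2U^{-1}\le1+1/j-\hat Z^2$. The four spans are thus asymptotically orthogonal.

Next we show that all other states move faster than the low members of this family. We have the exact identity $V+U^\dagger VU=\Gamma$, where $\Gamma=J_y^2/2j$. It gives
\begin{align}
V&=\Lambda+\Xi-U\Xi U^\dagger, \label{cob}\\
\Lambda&=(\Gamma+U^\dagger\Gamma U+U\Gamma U^\dagger)/6,\nonumber
\end{align}
with $\Xi=(\Gamma-U^\dagger\Gamma U)/6-U^\dagger VU/2$. These operators preserve $\mathcal H$ and have norm $O(j)$. We claim that, for $k\in I_0$ and every unit vector $\xi\in\mathcal H$ with $\Psi^\dagger\xi=0$,
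\begin{equation}
\langle\xi|\Lambda|\xi\rangle\gtrsim M. \label{gap}
\end{equation}

The operator $12\Lambda/j$ equals $\mathrm{Op}(\Sigma)+O(1/j)$, where
\begin{align*}
\Sigma=Y^2&+(Y\cos kX-Z\sin kX)^2\\
&+(Y\cos kZ-X\sin kZ)^2 .
\end{align*}
A zero of $\Sigma$ with $XZ\ne0$ would make $k^2/\pi^2$ an integer. Hence $\Sigma$ vanishes only on the period four orbit, and its Hessian there is positive definite. Take a smooth function $0\le\chi\le1$ with $\chi(x)=0$ for $|x|\le0.8$ and $\chi(x)=1$ for $|x|\ge0.9$. For $0\le\mu\le1$,
\[
\Sigma\gtrsim\mu+\chi(X)(1-X^2-\mu)+\chi(Z)(1-Z^2-\mu).
\]
Indeed, the right side is nondecreasing in $\mu$, and at $\mu=1$ it vanishes to second order on the orbit. Let $\Pi_X$ and $\Pi_Z$ project on $1-\hat X^2<\mu$ and $1-\hat Z^2<\mu$. Quantizing the last inequality gives
\begin{equation}
\Lambda\ge cj\mu(1-\Pi_X-\Pi_Z)-O(1),\qquad c>0. \label{gar}
\end{equation}
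Choose $\mu=c_0/q$. Each of $\xi$, $P\xi$, $U\xi$ and $PU\xi$ is orthogonal to all $\psi_n$ with $n<M$. By (\ref{wt}) with $b=-1$, its component in $\hat n<\mu j$ has norm $\lesssim(\mu j+1)/M\lesssim c_0$. Since $P$ reverses $\hat Z$ and $\Pi_X=U^\dagger\Pi_ZU$, both $\|\Pi_Z\xi\|$ and $\|\Pi_X\xi\|$ are $O(c_0)$. For small fixed $c_0$, (\ref{gar}) proves (\ref{gap}).

We now convert this gap in velocity into a decorrelation. For $t$ divisible by 4 with $q^5\le t\le N$, define the remainder
\[
\rho_t(k)=\mathrm{Tr}\,U^t-\sum_{n<M}d_ne^{it\theta_n},
\]
and put $y_0=q^2/(tj)$. Take any window $|k-k_*|\le\Delta$ in $I_0$ with $\Delta\ge q^{1/3}y_0$. Let $\langle\cdot\rangle_w$ be the average over it with the weight $w\propto[1-(k-k_*)^2/\Delta^2]^r$, where $r$ is a fixed integer with $q^{r/3}\ge j^{11}$. We claim that
\begin{equation}
\langle e^{-it\theta_n}\rho_t\rangle_w=O(j^{-10}),\qquad n<M_1. \label{dec}
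\end{equation}

Let $0\le y\le y_0$, so that $yj\le q^{-3}$, $yj^2=o(M)$ and $ty^2j^2\le1$. Since $U(k+iy)=e^{-yV}U(k)$, Eq.~(\ref{cob}) gives
\begin{align*}
U_y&\equiv e^{y\Xi}U(k+iy)e^{-y\Xi}\\
&=[1-y\Lambda+O(y^2j^2)]\,U(k).
\end{align*}
As $\Lambda\ge0$, we have $\|U_y\|\le1+O(y^2j^2)$. Cauchy's estimate gives $\Psi_y\equiv e^{y\Xi}\Psi(k+iy)=\Psi(k)+O(yj)$.

The matrix $U^4\Psi-\Psi e^{4i\theta}$ is holomorphic and bounded in the upper half disk of radius $1/j$ about $k$. Seen from $k+iy$, the diameter has harmonic measure at least $1/2$. By (\ref{qm}) and the two constants theorem, the matrix is $O(j^{-20})$ at $k+iy$. Since $\Psi_y$ has a bounded left inverse, there is an operator $\tilde U=U_y^4+O(j^{-20})$ with $\tilde U\Psi_y=\Psi_ye^{4i\theta(k+iy)}$ exactly.

Let $Q$ project on the orthogonal complement in $\mathcal H$ of the columns of $\Psi_y$. Then $\tilde U$ is block triangular, and
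\[
\rho_t(k+iy)=\mathrm{Tr}\,(Q\tilde UQ)^{t/4}+O(j^{-18}).
\]
The projector $Q$ differs by $O(yj)$ from its value at $y=0$. This changes $Q\Lambda Q$ by $o(M)$, so (\ref{gap}) persists on the range of $Q$. Hence $\|Q(1-y\Lambda)\|$, and with it $\|Q\tilde UQ\|$, is at most $1-cyM+O(j^{-20})$ for some $c>0$. Therefore
\begin{equation}
|\rho_t(k+iy)|\lesssim je^{-ctyM/4}+j^{-18}.
\end{equation}
Move the contour in (\ref{dec}) to the other three sides of the rectangle of height $y_0$. By (\ref{vel}), $e^{-it\theta_n}$ is bounded there, because $ty_0M_1\le1$. On the top side $ty_0M\simeq q$, and the integral is $O(j^{-18})$. The vertical sides contribute $O(j(y_0/\Delta)^r)=O(j^{-10})$. This proves (\ref{dec}).

The regular levels also decorrelate from each other. By (\ref{vel}) and $\omega'\ne0$, $r$ integrations by parts give
\begin{equation}
|\langle e^{it(\theta_m-\theta_n)}\rangle_w|\lesssim(t|m-n|\Delta)^{-r},\qquad m\ne n. \label{osc}
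\end{equation}
Take the window to be $I_0$, and let $\tau=\sum_{n<M_1}e^{-it\theta_n}$. Equations (\ref{dec}) and (\ref{osc}) give $|\langle\tau\,\mathrm{Tr}\,U^t\rangle_w|\gtrsim M_1$ and $\langle|\tau|^2\rangle_w\lesssim M_1$. The Cauchy--Schwarz inequality yields $\langle|\mathrm{Tr}\,U^t|^2\rangle_w\gtrsim M_1$, which proves (\ref{ff}).

The statistic $\delta_m$ depends on the ordering of the levels, so (\ref{main}) requires more. We use an inequality that holds for every spectrum. Put $T=N/L$ and $\ell=2\pi/T$. For a smooth function $\Phi$ of zero mean on the circle, let $\bar\Phi(\vartheta)$ be its average over $[\vartheta,\vartheta+\ell]$, and let $\|\Phi\|_*^2=\int(|\Phi|^2+\ell^2|\Phi'|^2)\,d\vartheta$. With $D=D(L)$,
\begin{equation}
\Big|\sum_{m=1}^N\bar\Phi(\vartheta_m)\Big|\lesssim T\sqrt D\,\|\Phi\|_*+\frac{TD}{L}\|\Phi\|_\infty . \label{det}
\end{equation}

To see this, write $\vartheta_{m+L}-\vartheta_m=\ell(1+e_m)$, so that $\sum e_m^2=TD/L$. The arcs $[\vartheta_m,\vartheta_{m+L}]$ cover the circle exactly $L$ times. Thus
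\[
\sum_m\bar\Phi(\vartheta_m)=-\frac1\ell\sum_m\int_{\vartheta_m+\ell}^{\vartheta_m+\ell+\ell e_m}\Phi\,d\vartheta .
\]
The terms with $|e_m|>1/2$ contribute at most $2\|\Phi\|_\infty\sum e_m^2$. At most $L$ of the remaining $\vartheta_m$ lie in any half open arc of length $\ell/2$. On an arc of length $2\ell$, $\sup|\Phi|^2\lesssim\ell^{-1}\int(|\Phi|^2+\ell^2|\Phi'|^2)$. Hence the squared suprema of $|\Phi|$ on the remaining ranges of integration sum to $O(N\|\Phi\|_*^2)$. The Cauchy--Schwarz inequality gives (\ref{det}).

We build $\Phi$ from regular levels, selected so that $\|\Phi\|_\infty$ is small. In the range of (\ref{main}) we have $4q^5\le T\le N$. For smooth $\zeta$ supported in $[1/4,1/2]$, consider the kernel
\begin{equation}
g(\vartheta)=\frac4T\sum_{t\in4\mathbb Z}\zeta(t/T)e^{it\vartheta}. \label{ker}
\end{equation}
Poisson summation gives $|g(\vartheta)|\lesssim(1+T|\vartheta|_\circ)^{-r}$, where $|\vartheta|_\circ$ is the distance to the nearest multiple of $\pi/2$.

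Put $M_2=T/q^2$. Call $n$ isolated at $k_*$ if $|\theta_m-\theta_n|_\circ\ge2q/T$ there for all $m<M$ with $0<|m-n|\le M_2$. By (\ref{vel}), each $m$ violates this on a set of $k_*$ of measure $O(q/T)$. So $n$ is isolated outside a set of measure $O(1/q)$. Let $\mathcal S$ be the set of isolated $n<M_1$ with $d_n>0$. By Markov's inequality, $|\mathcal S|\ge M_1/3$ for at least half of the $k_*$ in the middle third of $I_0$.

Fix such a $k_*$ and take $\Delta=q^{5/2}/T^2$. This window is allowed in (\ref{dec}) for every $t$ in (\ref{ker}). For any kernel of the form (\ref{ker}),
\begin{equation}
\langle g(\theta_m-\theta_n)\rangle_w=O(j^{-10}),\quad n\in\mathcal S,\ m\ne n. \label{off}
\end{equation}
If $|m-n|>M_2$, this follows from (\ref{osc}), since $t|m-n|\Delta\ge q^{1/2}/4$. Otherwise $\theta_m-\theta_n$ changes by only $O(q^{1/2}/T)$ in the window. Then $|\theta_m-\theta_n|_\circ\ge q/T$ throughout, and the decay of $g$ applies.

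Now choose a nonzero $\zeta\ge0$ and set $\Phi(\vartheta)=\sum_{n\in\mathcal S}g(\vartheta-\theta_n)$. We need three estimates. First, $\bar g$ has the form (\ref{ker}), with $\zeta(u)$ multiplied by $(e^{2\pi iu}-1)/2\pi iu$. The imaginary part of this factor is positive, so $|\bar g(0)|\gtrsim1$. Expressing the sum over levels through $\mathrm{Tr}\,U^t$ and using (\ref{dec}) and (\ref{off}), we find
\[
\Big\langle\sum_m\bar\Phi(\vartheta_m)\Big\rangle_w=\bar g(0)\sum_{n\in\mathcal S}d_n+o(1).
\]
Second, $T\|\Phi\|_*^2$ is the sum over $m,n\in\mathcal S$ of another such kernel, evaluated at $\theta_m-\theta_n$. So (\ref{off}) gives $\langle\|\Phi\|_*^2\rangle_w\lesssim M_1/T$. Third, the $n\in\mathcal S$ with $|\vartheta-\theta_n|_\circ<q/2T$ differ pairwise by more than $M_2$. Hence $\|\Phi\|_\infty\lesssim1+M_1/M_2\lesssim L$.

Averaging (\ref{det}) over the window, we obtain
\[
M_1\lesssim\sqrt{TM_1\langle D\rangle_w}+T\langle D\rangle_w ,
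\]
so that $\langle D\rangle_w\gtrsim M_1/T\gtrsim L/q^2$. We integrate over the admissible $k_*$ and use $D\ge0$ and $\int w\,dk_*\le1$. This gives $\langle D(L)\rangle\gtrsim L/q^2$ and proves (\ref{main}).

It remains to exclude (\ref{law}) with $\gamma<2$. Suppose that it holds, and put $\gamma'=\max(\gamma,3/2)$. We must control the amplitude $A_N$ and the frequencies outside the scaling range. Let $\sigma=1+\langle D(1)\rangle$ be the mean square spacing. Equation (\ref{pars}) with $L=1$ shows that $A_N\lesssim\sigma$. It also shows that the frequencies between $N/f_0$ and $N-N/f_0$ contribute $O(\sigma)$ to any $\langle D(L)\rangle$. A single frequency contributes at most $L^2$, because $4\sin^2(\pi f/N)S(f)\le N$.

On the other hand, a sum of $L$ spacings that contains some $s_i\ge2L$ exceeds $L$ by at least half the total of these large spacings. The smaller spacings contribute at most $2L$ to $\sigma$. Together these facts give
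\[
\tfrac14L(\sigma-2L)\le\langle D(L)\rangle\le C'\sigma L^{\gamma'-1}+2f_0L^2 .
\]
Taking $L$ large and fixed shows that $\sigma$ is bounded, and so is $A_N$.

For the lowest frequencies, let $v=N^{-1}\sum_{f=1}^{N-1}S(f)$ be the variance of $\delta_m$. The part $v_+$ due to $f_0\le f\le N-f_0$ has $\langle v_+\rangle\lesssim N$. Expanding $\mathrm{Tr}\,U^f$ about the mean of $\delta_m$, with a second order remainder, gives
\[
\sqrt{S(f)/N}\le\frac{|\mathrm{Tr}\,U^f|}{2\pi f}+\frac{\pi fv}{N}.
\]
It follows that, for some fixed $f_1\ge f_0$,
\begin{equation}
v\lesssim v_++\sum_{f=1}^{f_1}|\mathrm{Tr}\,U^f|^2 . \label{low}
\end{equation}
Indeed, if $v/N^2$ is below a small constant, we square and sum the previous inequality over $f<f_0$ and absorb the term $v^2/N^2$. Otherwise some arc has a level count that deviates from the uniform one by an amount of order $N$. The Erd\H os--Tur\'an inequality \cite{kn} bounds this deviation by a constant times $N/f_1+\sum_{f\le f_1}|\mathrm{Tr}\,U^f|/f$. For large fixed $f_1$, one of these traces is then of order $N$, while $v\le N^2$.

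These traces are small on average. The projector on $\mathcal H$ is a linear combination of the rotations $\mathcal R=1,P,P_z,PP_z$. The states $|\mathbf z\rangle$ and $\mathcal RU^f|\mathbf z\rangle$ are eigenvectors of $\hat{\mathbf J}$ up to $O(j^{-1/2})$, with eigenvalues $\mathbf z$ and $\mathcal RF^f\mathbf z$. For $0<\kappa\le1/2$, their overlap is therefore $\lesssim j^{-\kappa}|\mathcal RF^f\mathbf z-\mathbf z|^{-2\kappa}$.

The analytic function $|\mathcal RF^f\mathbf z-\mathbf z|^2$ of $(\mathbf z,k)$ is not identically zero, since $(\mathcal RF^f)^4=F^{4f}$ has the multipliers $e^{\pm2if\omega}\ne1$ at $k_0$. By the Weierstrass preparation theorem, a small negative power of it is integrable on compact sets. Evaluating the trace in coherent states gives $\langle|\mathrm{Tr}\,U^f|\rangle\lesssim N^{1-\kappa}$ for some $\kappa>0$ and all $f\le f_1$. Hence $\langle v\rangle\lesssim N^{2-\kappa}$ by (\ref{low}).

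The lowest frequencies contribute $O(vL^2/N^2)$ to (\ref{pars}), so that
\[
\langle D(L)\rangle\lesssim L^{\gamma'-1}+L^2N^{-\kappa}.
\]
At $L=\lfloor N^{\kappa/2}\rfloor$ this contradicts (\ref{main}) for small $\epsilon$. We conclude that $\gamma\ge2$.

The argument applies to any stable orbit, if the ensemble is adapted to it. Let $U_0$ be a finite product of operators $\exp[-ijH(\hat{\mathbf J})]$, with fixed Hermitian polynomials $H$. Suppose that its classical map has an elliptic orbit $\mathbf z_1,\dots,\mathbf z_p$. Put $u(\mathbf z)=\prod_i(1-\mathbf z\cdot\mathbf z_i)$ and $U=\exp[ikj\,u(\hat{\mathbf J})]\,U_0$, with symmetric ordering. {\it Both results hold for this family,} on the full spin space, for any interval $I$ containing $0$, and with 4 replaced by $p$.

Only the normal form and the velocity gap change. The orbit does not move with $k$. In a rotating frame that follows it, $U^p$ is generated by polynomials whose symbols are stationary at the pole. Apart from a scalar independent of $k$, they expand in terms $h^{l/2}H_l$, where $H_l$ has degree at most $l+2$ and the parity of $l$. The derivation of (\ref{nf}) applies to this algebra, and the odd terms are removed entirely. Moreover $\omega'(0)\ne0$, since up to sign it is a sum of angular averages of the positive definite Hessians of $u$.

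The columns of $\Psi$ are now $U^{-i}\psi_n$ with $0\le i<p$. Each family is concentrated at its own point of the orbit, where (\ref{wt}) holds in the rotated basis. Finally, we take $\Xi=0$ and $\Lambda=ju(\hat{\mathbf J})$, shifted by a constant so that $\Lambda\ge0$; the shift only changes the phase of $U$. Equation (\ref{gap}) follows as before, with disjoint cutoffs in the variables $\mathbf z\cdot\mathbf z_i$. The remaining steps are unchanged.

These results are lower bounds. We have not proved a matching upper bound, and the loss $N^{-\epsilon}$ leaves the limit at fixed $f/N$ undetermined. They do not conflict with fits at finite $N$ or over a restricted band of frequencies. For the average over the kick strength, they say nothing where (\ref{stab}) fails, as at $k=7$. In the quartic oscillator the channel orbits minimize the coupling term $q_1^2q_2^2$. We expect the same conclusion when they are stable, but have not proved it.

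In summary, a single stable orbit forces the complete spectrum of the kicked top to fluctuate at least as strongly as a Poisson sequence, up to a factor $N^{-\epsilon}$. The proof needs neither RMT nor the Berry--Robnik hypothesis. The intermediate exponents reported for the top at $k=2$ and $3$ thus describe spectra of finite size, and are not semiclassical scaling exponents fixed by the classical chaos.

\end{document}
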